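\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\T}{\mathcal T}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Ll}{\mathcal L}
\newcommand{\W}{\mathcal W}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\mathsf T}

\title{Resonances on graphs of groups beyond geometric finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arends, Peterson and Weich continued the resolvent of the adjacency operator meromorphically on graphs of groups built from a finite core and finitely many $(q+1)$-regular funnels and cusps. We treat every graph of finite groups which is $(q+1)$-regular outside a finite set. The resolvent continues, with optimal weights, to an annulus determined by a critical exponent at infinity. This annulus is maximal for all geometrically finite graphs and for all graphs of finite volume. In the original setting we compute the multiplicities of the resonances and obtain the sharp bound on their sum. We also construct a regular graph with infinitely many cycles and only four resonances.
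\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a geometrically finite hyperbolic manifold the resolvent of the Laplacian continues meromorphically to the whole plane, and its poles, the \textit{resonances}, take over the role of eigenvalues. This goes back to Mazzeo--Melrose \cite{MM87} and Guillop\'e--Zworski \cite{GZ95}. Cusps of non-maximal rank were included by Guillarmou--Mazzeo \cite{GM12}. Arends, Peterson and Weich \cite{APW26} recently developed the parallel theory for quotients of the $(q+1)$-regular tree, $q\ge2$.

We first recall their results. Let $\G$ be a connected, locally finite graph of finite groups with vertex set $\V$ and adjacency operator $A$. Fix $o\in\V$, and put $|x|=d(o,x)$ and $\ell^2_N=q^{N|\cdot|}\ell^2(\V)$. For large $|\mu|$ the resolvent is
\[
R_\G(\mu)=\Big(\frac{A}{2\sqrt q}-z(\mu)\Big)^{-1},\qquad z(\mu)=\frac{\mu+\mu^{-1}}2 .
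\]
The graphs of \cite{APW26} consist of a finite core $\Ll$ together with $n_f$ orbifold funnels and $n_c$ cusps of degree $q+1$. We call them \textit{strictly geometrically finite}. For these, \cite[Theorem 1.1]{APW26} states that $R_\G(\mu):\ell^2_{-N}\to\ell^2_N$ is finitely meromorphic for $|\mu|>q^{\frac12-N}$. By \cite[Theorem 1.3]{APW26} there are at most $2|\Ll|$ distinct resonances, each of multiplicity at most $3(|\Ll|+2n_c+(q+1)n_f)^2$.

In this article we drop the hypothesis on the ends. We assume only that $\G$ is \textit{regular at infinity}, meaning that all but finitely many vertices have degree $q+1$. In Section \ref{sec:def} we attach to $\G$ an exponent $\delta_*\in\{-\infty\}\cup[0,1]$. It measures the growth of the fundamental group in those ends which are neither funnels nor periodic cusps. In particular, $\delta_*=-\infty$ for the graphs of \cite{APW26}.

\begin{theorem}\label{thm:main}
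Let $\G$ be regular at infinity, and let $N\ge0$ satisfy $N>\delta_*$. Then $R_\G(\mu):\ell^2_{-N}\to\ell^2_N$ continues finitely meromorphically to
\[
|\mu|>\max\{q^{-N},\,q^{\delta_*-\frac12}\}.
\]
If $\delta_*=-\infty$, there are only finitely many resonances.
\end{theorem}

\noindent Thus the resolvent crosses the unit circle whenever $\delta_*<\frac12$, even if $\G$ has infinitely many cycles or cusps. For the graphs of \cite{APW26} the radius $q^{\frac12-N}$ improves to $q^{-N}$.

We next ask whether these radii can be lowered. Let $r(\G)$ be the infimum of those $r$ for which $R_\G(\mu):C_c(\V)\to C(\V)$ continues finitely meromorphically to $|\mu|>r$. The term \textit{geometrically finite} is used in the wide sense of Definition \ref{def:ends}, which allows cusps of non-maximal rank.

\begin{theorem}\label{thm:sharp}
Let $\G$ be infinite and regular at infinity.
\begin{enumerate}
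\item If $N\ge0$ and $r<q^{-N}$, then $R_\G(\mu):\ell^2_{-N}\to\ell^2_N$ has no finitely meromorphic continuation to $|\mu|>r$.
\item We have $r(\G)=q^{\delta_*-\frac12}$ if $\G$ is geometrically finite, if $\G$ has finite volume, or if $\delta_*>\frac12$.
\item If $\G$ has finite volume, then $r(\G)<1$ if and only if $\G$ is strictly geometrically finite.
\end{enumerate}
\end{theorem}

\noindent So the resolvent of a geometrically finite graph continues to $\C^\times$ exactly when all its cusps are periodic. Part (3) is a converse to \cite[Theorem 1.1]{APW26} in finite volume.

The multiplicity of a resonance is, as in \cite{APW26}, the dimension of the span of the images of the negative Laurent coefficients of $R_\G$. Let $H(\mu)$ be the resonance matrix of \cite{APW26}, which we recall in Section \ref{sec:mult}.

\begin{theorem}\label{thm:mult}
Let $\G$ be strictly geometrically finite. Then
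\[
\operatorname{mult}(\mu_0)=\operatorname{ord}_{\mu_0}\det H-
\begin{cases}0&\mu_0\ne\pm1,\\ \dim\ker_{\ell^2}(A\mp2\sqrt q)&\mu_0=\pm1,\end{cases}
\]
and the sum of all multiplicities is at most $2|\Ll|$. For all $q,n\ge2$ there is an example with $|\Ll|=n$ in which this sum is $2n$ and one resonance has multiplicity $2n-2$.
\end{theorem}

In view of Theorem \ref{thm:sharp}, one might expect that $r(\G)=0$ always forces geometric finiteness. This is false.

\begin{theorem}\label{thm:example}
For all sufficiently large $q$ there is a $(q+1)$-regular graph $\G$, with trivial groups and infinite first Betti number, such that $R_\G(\mu):C_c(\V)\to C(\V)$ is finitely meromorphic on $\C^\times$. Its only resonances are $\pm q^{-1/2}$ and $\pm(2/q)^{1/2}$, each of multiplicity one.
\end{theorem}

\noindent Hence some hypothesis is needed in Theorem \ref{thm:sharp}(2). We prove no weighted estimates for this example. We do not know whether continuation $\ell^2_{-N}\to\ell^2_N$ to $|\mu|>q^{-N}$ for every $N$ forces $\delta_*=-\infty$.

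Besides \cite{APW26}, several earlier works are related to ours. Graphs with only funnels were studied by Colin de Verdi\`ere--Truc \cite{CT13}. Hong--Kwon \cite{HK26} develop the scattering theory of strictly geometrically finite graphs with only cusps, and they count resonances by the order of $\det H$. Our identification of this order with the multiplicity follows the method of Gohberg--Sigal \cite{GS71}. Rational zeta functions of cusped tree lattices appear in Deitmar--Kang \cite{DK18}. The exponent $\delta_*$ is modelled on the entropy at infinity of Schapira--Tapie \cite{ST21}. That such a quantity governs continuation is familiar from countable Markov shifts \cite{Sar01}, and Kwon \cite{Kwo26} works this out for a lattice with infinitely many cusps. Proposition \ref{prop:aperiodic} uses an idea of Szeg\H o \cite{Sze22}, and the test function in Proposition \ref{prop:lattice} is in the spirit of Brooks \cite{Bro84}.

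The article is organized as follows. Section \ref{sec:def} contains the definitions. In Section \ref{sec:model} we study the resolvent on quotients of the regular tree. In Section \ref{sec:glue} we deduce Theorems \ref{thm:main} and \ref{thm:sharp}. Section \ref{sec:mult} proves Theorem \ref{thm:mult}, and Section \ref{sec:example} constructs the graph of Theorem \ref{thm:example}.

\section{Graphs of groups and their ends: definitions}\label{sec:def}

\subsection{The resolvent}
We follow the conventions of \cite{Ser80,APW26}. The space $\ell^2(\V)$ is formed with the measure $\nu(x)=1/|G_x|$. The adjacency operator
\[
Af(x)=\sum_{t(e)=x}\frac{|G_x|}{|G_e|}f(o(e))
\]
is bounded and self-adjoint, and the degree of $x$ is $A1(x)$. For $Y\subset\V$ we write $A_Y$ for the compression of $A$ to $Y$. It is convenient to put
\[
u=\frac1{\sqrt q\,\mu},\qquad M(u)=1-uA+qu^2,\qquad\text{so that}\quad R_\G(\mu)=-\frac2\mu M(u)^{-1}.
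\]
Note that $|u|=q^{-s}$ corresponds to $|\mu|=q^{s-\frac12}$.

A meromorphic family of bounded operators is \textit{finitely meromorphic} if its negative Laurent coefficients have finite rank. For a family $C_c(\V)\to C(\V)$ we require that near each $\mu_0$ one power of $\mu-\mu_0$ makes all matrix entries holomorphic, and again that the negative Laurent coefficients have finite rank.

\subsection{Ends}
Let $\T$ be the $(q+1)$-regular tree, and let $\Gamma$ act on $\T$ with finite stabilizers and without inversions. If $\Gamma$ is infinite, its \textit{critical exponent} $\delta(\Gamma)\in[0,1]$ is the abscissa of convergence of $\sum_\gamma q^{-s\,d(x,\gamma x)}$.

We call $\Gamma$ \textit{parabolic} if it is infinite and each of its elements fixes a vertex. It then fixes a point $\xi\in\partial\T$; see \cite[\S I.6.5]{Ser80}. If $v_0,v_1,\dots$ is a ray to $\xi$, the stabilizers $\Gamma_k$ of the $v_k$ increase and exhaust $\Gamma$. The \textit{index sequence}
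\[
q_k=[\Gamma_k:\Gamma_{k-1}]\in\{1,\dots,q\}
\]
is independent of the ray, up to a shift and finitely many terms. We call $\Gamma$ \textit{tame} if it is finite, or parabolic with eventually periodic index sequence. In the latter case we speak of a \textit{periodic cusp}.

A finite nonempty set $\Hh\subset\V$ is \textit{admissible} if it contains all vertices of degree different from $q+1$. Let $Y$ be one of the finitely many components of $\G\setminus\Hh$. We lead each edge $e$ from $Y$ to $\Hh$ instead to the root of a new rooted $q$-ary tree, all of whose groups are $G_e$. This gives a $(q+1)$-regular graph of groups $\widehat Y=\Gamma_Y\backslash\backslash\T$, where $\Gamma_Y$ is the fundamental group of $Y$.

\begin{definition}\label{def:ends}
We call $\G$ \textit{geometrically finite} if, for some admissible $\Hh$, every $\Gamma_Y$ is finite or parabolic. With $\max\emptyset=-\infty$, we put
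\[
\delta_*=\inf_{\Hh\text{ admissible}}\ \max\{\delta(\Gamma_Y): Y\text{ a component of }\G\setminus\Hh,\ \Gamma_Y\text{ not tame}\}.
\]
\end{definition}

An orbifold funnel has finite $\Gamma_Y$, and a cusp in the sense of \cite{APW26} has $q_k=q$ for large $k$. So strictly geometrically finite graphs have $\delta_*=-\infty$.

\begin{remark}
Paulin \cite[Th\'eor\`eme 1.1]{Pau04} shows that a group is geometrically finite in Bowditch's sense when the quotient of the convex hull of its limit set is a finite graph with finitely many cuspidal rays. Definition \ref{def:ends} covers all these groups. Strict geometric finiteness is narrower, although \cite[Theorem 3.1]{APW26} identifies the two notions, because funnels may be attached all along a cuspidal ray.

For example, $\mathrm{PGL}_2(\mathbb F_p[T^{-1}])$ acting on the tree of $\mathrm{PGL}_2(\mathbb F_{p^2}((T)))$ has a cusp with $q_k=p<q=p^2$. Aperiodic cusps also occur in $\mathrm{PGL}_2(\mathbb F_q((T)))$. Take the upper unipotent matrices with entry in the span of the $T^{-k}$, $k\in S$, where $S\subset\mathbb N$ is not eventually periodic.
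\end{remark}

\section{Resolvent on model spaces}\label{sec:model}

In this section $\G=\Gamma\backslash\backslash\T$. On $\T$ the kernel of $(1-u^2)M(u)^{-1}$ is $u^{d(x,y)}$. So for small $|u|$ its kernel on $\G$, with respect to $\nu$, is
\[
K_u(x,y)=\sum_{\gamma\in\Gamma}u^{d(x,\gamma y)}.
\]
We identify $o$ with one of its lifts, and each $x\in\V$ with a lift at distance $|x|$ from $o$.

\subsection{Resolvent for an arbitrary group}

\begin{proposition}\label{prop:general}
Let $\Gamma$ be infinite and $N>\delta(\Gamma)$. Then $R_\G(\mu):\ell^2_{-N}\to\ell^2_N$ is holomorphic for $|\mu|>\max\{q^{-N},q^{\delta(\Gamma)-\frac12}\}$.
\end{proposition}

\begin{proof}
The Taylor coefficients of $K_u$ are nonnegative kernels. It therefore suffices to bound $K_u:\ell^2_{-N}\to\ell^2_N$ for $u=q^{-s}$ with $s>\delta(\Gamma)$ and $s+N>\frac12$. Choose $t$ with $\delta(\Gamma)<t<\min\{s,N\}$. For $a,b\in\T$ put
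\[
k_{a,b}(x,y)=q^{-Nd(a,x)-s\,d(x,y)-Nd(y,b)}.
\]
We claim that
\begin{equation}\label{eq:kab}
\|k_{a,b}\|_{\ell^2(\T)\to\ell^2(\T)}\le Cq^{-t\,d(a,b)}.
\end{equation}

Let $I=[a,b]$ and $p_a(x)=q^{-Nd(x,a)-t\,d(x,b)-(s-t)d(x,I)}$. Define $p_b$ by exchanging $a$ and $b$. For fixed $x$ we have $k_{a,b}(x,y)p_b(y)=q^{-E(y)}p_a(x)$, where
\begin{align*}
E(y)={}&t\big(d(x,y)+d(y,b)-d(x,b)\big)+t\big(d(a,y)+d(y,b)\big)\\
&+(s-t)\big(d(x,y)+d(y,I)-d(x,I)\big)+2(N-t)d(y,b).
\end{align*}
Let $y'$ be the projection of $y$ to the tripod spanned by $a,b,x$. Then
\[
E(y)=E(y')+2(s+N)d(y,y'),\qquad E(y')\ge t\,d(a,b)+2(N-t)d(y',b).
\]
The tripod has at most two vertices at each distance from $b$, and $2(s+N)>1$. Hence $\sum_yq^{-E(y)}\le Cq^{-t\,d(a,b)}$. The same holds with $a$ and $b$ exchanged, so the Schur test gives \eqref{eq:kab}.

Finally, $q^{-N|x|}K_u(x,y)q^{-N|y|}=\sum_\gamma k_{o,\gamma o}(x,\gamma y)$. Since $\nu\le1$, this kernel has norm at most $C\sum_\gamma q^{-t\,d(o,\gamma o)}<\infty$ on $\ell^2(\V)$.
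\end{proof}

\subsection{Resolvent on funnels and periodic cusps}

\begin{proposition}\label{prop:tame}
Let $\Gamma$ be tame and $N\ge0$. Then $R_\G(\mu):\ell^2_{-N}\to\ell^2_N$ is finitely meromorphic for $|\mu|>q^{-N}$. Its entries are rational, with finitely many poles in all.
\end{proposition}

\begin{proof}
Suppose first that $\Gamma$ is parabolic, and take $o=v_0$. Let $b(x)=\lim_k(d(x,v_k)-k)$, which is $\Gamma$-invariant. Sorting the $y$ with $d(x,y)=n$ by the number of initial steps towards $\xi$, we find
\[
\sum_{d(x,y)=n}q^{-b(y)/2}\le(n+1)q^{n/2}q^{-b(x)/2}.
\]
By the Schur test, $K_{q^{-\sigma}}$ is bounded on $\ell^2(\V)$ for every $\sigma>\frac12$.

Given $x$ and $y$, let $v_i$ and $v_m$ be their projections to the ray, labelled so that $i\le m$. Put
\[
D=d(x,v_m)+d(y,v_m)=b(x)+b(y)+2m=|x|+|y|-2i.
\]
If $\gamma\in\Gamma_m$, then $d(x,\gamma y)\le D$. If $\gamma\in\Gamma_k\setminus\Gamma_{k-1}$ with $k>m$, then $d(x,\gamma y)=D+2(k-m)$. Therefore
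\begin{equation}\label{eq:cusp}
K_u(x,y)=\sum_{\gamma\in\Gamma_m}\big(u^{d(x,\gamma y)}+u^D\Phi_m(u)\big),\qquad
\Phi_m(u)=\sum_{k>m}\frac{|\Gamma_k|-|\Gamma_{k-1}|}{|\Gamma_m|}u^{2(k-m)}.
\end{equation}
Let $p$ be an eventual period of $(q_k)$, and let $Q\ge2$ be the product of the $q_k$ over a period. Then only finitely many of the $\Phi_m$ are distinct, and each is a polynomial divided by $1-Qu^{2p}$.

Let $|u|\le q^{-s}$, where $\sigma=s+N>\frac12$. Both exponents $n\in\{d(x,\gamma y),D\}$ in \eqref{eq:cusp} satisfy $d(x,\gamma y)\le n\le|x|+|y|$. Hence
\[
q^{-N(|x|+|y|)}|u|^n\le q^{-\sigma n}\le q^{-\sigma d(x,\gamma y)}.
\]
So the weighted kernel of $(1-Qu^{2p})K_u$ is dominated by $CK_{q^{-\sigma}}$, uniformly in $u$. Its entries are polynomials, so it is a holomorphic family of bounded operators.

It remains to look at the poles of $K_u/(1-u^2)$, which are simple. By \eqref{eq:cusp}, the entries of $K_u-u^{b(x)+b(y)}|\Gamma_0|\Phi_0(u)$ are Laurent polynomials. So the residues at the zeros of $1-Qu^{2p}$ have rank at most one. At $u=\pm1$ we have
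\[
K_u(x,y)=u^{b(x)+b(y)}|\Gamma_m|(1+\Phi_m(1)).
\]
The identity $|\Gamma_m|\Phi_m=u^2(|\Gamma_{m+1}|-|\Gamma_m|+|\Gamma_{m+1}|\Phi_{m+1})$ shows that $|\Gamma_m|(1+\Phi_m(1))$ is independent of $m$. So these residues also have rank at most one.

If $\Gamma$ is finite, take $o$ to be a fixed vertex. Then $d(x,\gamma y)\le|x|+|y|$ for all $\gamma$, and $K_{\pm1}=|\Gamma|(\pm1)^{|x|+|y|}$. The operator $K_{q^{-\sigma}}$ is bounded by the Schur test above, applied on $\T$ itself. The same domination argument completes the proof.
\end{proof}

\subsection{Resolvent on aperiodic cusps}

\begin{proposition}\label{prop:aperiodic}
If $\Gamma$ is parabolic and $r(\G)<q^{\delta(\Gamma)-\frac12}$, then $\Gamma$ is tame.
\end{proposition}

\begin{proof}
Put $a_k=|\Gamma_k|$ and $\lambda=q^{2\delta(\Gamma)}$. We have $K_u(v_0,v_0)=(1-u^2)\sum_ka_ku^{2k}$. So $\sum a_kw^k$ has radius of convergence $1/\lambda$, and by assumption it is meromorphic on a larger disc. Thus $a_k=c_k+O(\theta^k)$ with $\theta<\lambda$. Here $(c_k)$ is a nonzero solution of a monic recurrence $\sum_{i=0}^m\beta_ic_{k+i}=0$ all of whose characteristic roots have modulus $\lambda$.

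Applying the inverse of the companion matrix gives $\max_{i<m}|c_{k+i}|\gtrsim\lambda^kk^{-m}$. Since $a_k\le a_{k+i}\le q^ia_k$, it follows that $a_k\gtrsim\lambda^kk^{-m}$. Therefore
\[
\sum_{i=0}^m\beta_i\,q_{k+1}\cdots q_{k+i}=\frac{O(\theta^k)}{a_k}\longrightarrow0 .
\]
The left side takes only finitely many values, so it vanishes for large $k$. Then $q_{k+m}$ is a fixed function of $q_{k+1},\dots,q_{k+m-1}$, and $(q_k)$ is eventually periodic.
\end{proof}

\section{Resolvent on graphs of groups which are regular at infinity}\label{sec:glue}

\subsection{Meromorphic continuation}

\begin{lemma}\label{lem:cut}
Let $\Hh$ be admissible. Then $R_\G$ continues finitely meromorphically to $|\mu|>r$ if and only if $R_{\widehat Y}$ does for every component $Y$ of $\G\setminus\Hh$. This holds for operators $C_c\to C$, and also for operators $\ell^2_{-N}\to\ell^2_N$ if $N\ge0$ and $r\ge q^{-N}$.
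\end{lemma}

\begin{proof}
Suppose that two operators $A,A'$ differ only in the entries indexed by a finite set $F$, and put $B=(A-A')/2\sqrt q$. For large $|\mu|$ their resolvents satisfy
\begin{equation}\label{eq:woodbury}
R=R'-R'1_FB\,(I+1_FR'1_FB)^{-1}1_FR'.
\end{equation}
The inverse here is that of a finite matrix which is invertible for large $|\mu|$. So it is meromorphic on any annulus $|\mu|>r$ on which $R'$ is. All Laurent coefficients of the second term in \eqref{eq:woodbury} have finite rank. Hence finite meromorphy is unaffected by changing finitely many entries. Also, it holds for a finite direct sum exactly when it holds for each summand.

Let $\mathcal F$ be the rooted $q$-ary tree. Up to finitely many entries, we have
\[
A_\T=A_{\mathcal F}\oplus A_{\mathcal F},\qquad A_\G=A_\Hh\oplus\bigoplus_YA_Y,\qquad A_{\widehat Y}=A_Y\oplus A_{\mathcal F}\oplus\dots\oplus A_{\mathcal F}.
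\]
On each summand, the distances to the various base points differ by a bounded amount. Proposition \ref{prop:tame} for the trivial group takes care of $A_{\mathcal F}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\delta_*=-\infty$, choose $\Hh$ so that all $\Gamma_Y$ are tame, and apply Proposition \ref{prop:tame} and Lemma \ref{lem:cut}. The finite matrices in \eqref{eq:woodbury} are then rational, so there are finitely many poles.

Otherwise let $\delta_*<\delta<N$. Choose $\Hh$ so that every $\Gamma_Y$ is tame or has $\delta(\Gamma_Y)<\delta$. Propositions \ref{prop:general} and \ref{prop:tame} and Lemma \ref{lem:cut} give the continuation to $|\mu|>\max\{q^{-N},q^{\delta-\frac12}\}$. Now let $\delta\downarrow\delta_*$.
\end{proof}

\subsection{Obstructions from the spectrum}

\begin{lemma}\label{lem:spec}
Let $s\ge\frac12$ and $r(\G)<q^{s-\frac12}$. Then there is an admissible $\Hh$ with $\|A_{\V\setminus\Hh}\|\le q^s+q^{1-s}$.
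\end{lemma}

\begin{proof}
Put $\beta=q^s+q^{1-s}$. For non-real $\mu$ with $|\mu|>q^{s-\frac12}$, the continuation agrees with the $\ell^2$-resolvent. It has finitely many poles on $[q^{s-\frac12},\infty)$, with residues of finite rank. By Stone's formula, the spectral projection of $A$ to $(\beta,\infty)$ has finite rank.

Suppose the conclusion fails. Since $A$ has nonnegative entries, there are then infinitely many $f_j\in C_c(\V)$ with $\langle Af_j,f_j\rangle>\beta\|f_j\|^2$ whose supports are at mutual distance at least two. The same inequality holds on their span, which contradicts the finite rank.
\end{proof}

\begin{proposition}\label{prop:lattice}
If $\G$ has finite volume and $\|A_{\V\setminus\Hh}\|\le2\sqrt q$ for some admissible $\Hh$, then $\G$ is strictly geometrically finite.
\end{proposition}

\begin{proof}
Let $S_n$ be the sphere of radius $n$ about $o$, and let $E_n$ be the sum of $1/|G_e|$ over the edges from $S_n$ to $S_{n+1}$. Choose $n_0$ with $\Hh\subset\{|x|<n_0\}$. For real $f\in\ell^2(\V)$ vanishing on $\Hh$ we have
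\[
0\le\frac{q+1}2\big(2\sqrt q\|f\|^2-\langle Af,f\rangle\big)=\sum_{e=\{x,y\}}\frac{(\sqrt qf(x)-f(y))(f(x)-\sqrt qf(y))}{|G_e|}.
\]
For $m>n_0$, take $f(x)=q^{\min\{|x|,m\}/2}$ if $|x|>n_0$, and $f(x)=0$ otherwise. This function is in $\ell^2$ because the volume is finite. Edges from $S_n$ to $S_{n+1}$ with $n_0<n<m$ contribute zero. An edge on which $f$ is constant contributes $-(\sqrt q-1)^2f^2/|G_e|$. Hence
\[
(\sqrt q-1)^2q^mE_m\le q^{n_0+\frac32}E_{n_0}.
\]
Since $\nu(S_{m+1})\le E_m$, we get $\nu(S_n)\le Cq^{-n}$.

Now follow a geodesic $x_0=o,x_1,x_2,\dots$. Let $i_k$ and $j_k$ be the indices of the group of its $k$th edge in $G_{x_k}$ and $G_{x_{k+1}}$, so that $\nu(x_{k+1})/\nu(x_k)=i_k/j_k$. For $k\ge n_0$ we have $j_k\le q+1$, and $j_k\le q$ unless $x_{k+1}$ is the last vertex. When $j_k\le q$, either $(i_k,j_k)=(1,q)$ or $i_k/j_k\ge1/(q-1)$.

It follows that $\nu(x)\ge cq^{-|x|}$, so the spheres have bounded cardinality. It also follows that $(i_k,j_k)=(1,q)$ for all large $k$ along each geodesic ray from $o$. Far along such a ray the indices $q$ and $1$ use up the whole degree, so its tail is a cusp. A spanning tree of geodesics from $o$ therefore has finitely many ends, all of them cusps. What remains after removing these cusps is finite by K\H onig's lemma.
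\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(1) Suppose the continuation exists, and let $r<r'<q^{-N}$. There are finitely many poles in $|\mu|\ge r'$, and $C_c(\V)$ has infinite dimension. So some nonzero $f\in C_c(\V)$ is annihilated by all their negative Laurent coefficients.

Let $U_n$ be the $n$th Chebyshev polynomial of the second kind, evaluated at $A/2\sqrt q$. Then $M(u)^{-1}f=\sum_n\mu^{-n}U_nf$, and Cauchy's estimate gives $\|U_nf\|_{\ell^2_N}\le Cr'^n$. As $U_nf$ is supported in $|x|\le n+C$, we get $\|U_nf\|\le C'(q^Nr')^n\to0$. The identity $U_n^2-U_{n-1}U_{n+1}=1$ now gives
\[
\|f\|^2=\|U_nf\|^2-\langle U_{n-1}f,U_{n+1}f\rangle\to0,
\]
a contradiction.

(3) One direction is Theorem \ref{thm:main}. The other is Lemma \ref{lem:spec} with $s=\frac12$, followed by Proposition \ref{prop:lattice}.

(2) By Theorem \ref{thm:main}, we need only prove $r(\G)\ge q^{\delta_*-\frac12}$, and we may assume $\delta_*\ge0$.

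If $\G$ is geometrically finite, choose $\Hh$ as in Definition \ref{def:ends}. Some $\Gamma_Y$ is then parabolic and not tame, with $\delta(\Gamma_Y)\ge\delta_*$. Lemma \ref{lem:cut} and Proposition \ref{prop:aperiodic} give the claim.

Next let $\delta_*>\frac12$, and suppose that $r(\G)<q^{s-\frac12}$ with $\frac12<s<\delta_*$. Take $\Hh$ from Lemma \ref{lem:spec}. Let $Y$ be a component of the complement of the $L$-neighbourhood of $\Hh$, where $L\ge2$. Let $B_n$ be the operator on $\ell^2(Y)$ which sums over spheres of radius $n$ in the Bass--Serre tree of $Y$. Entrywise, we have
\[
0\le B_{n+n'}\le B_nB_{n'},\qquad B_L\le1_Y\,q^{L/2}(U_L-q^{-1}U_{L-2})\,1_Y,
\]
because $q^{L/2}(U_L-q^{-1}U_{L-2})$ sums over spheres of radius $L$ in a regular tree. Walks of length $L$ from $Y$ avoid $\Hh$, so $A$ may be replaced by $A_{\V\setminus\Hh}$ in $U_L$ and $U_{L-2}$. This gives $\|B_L\|\le2(L+1)q^{sL}$. The diagonal entries of $B_n$ count orbit points of $\Gamma_Y$. So if $\Gamma_Y$ is infinite, then
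\[
\delta(\Gamma_Y)\le s+L^{-1}\log_q(2L+2).
\]
For large $L$ this contradicts the definition of $\delta_*$.

Finally, let $\G$ have finite volume. As $\delta_*\ge0$, part (3) gives $r(\G)\ge1$. This proves the claim if $\delta_*\le\frac12$, and the case $\delta_*>\frac12$ has just been treated.
\end{proof}

\section{Multiplicities of resonances}\label{sec:mult}

Let $\G$ be strictly geometrically finite. For $v\in\Ll$, let $f_v$ and $c_v$ be the sums of $|G_v|/|G_e|$ over the edges leading from $v$ to funnels and to cusps, respectively. The resonance matrix of \cite[\S7.1]{APW26} is
\[
H(\mu)=-\frac\mu2\big(I-uA_\Ll+u^2Q\big),\qquad Q=\operatorname{diag}(q-f_v-qc_v).
\]
So $\det H$ has at most $2|\Ll|$ zeros in $\C^\times$, counted with order, with equality exactly when $Q$ is invertible.

Let $E(\mu):C(\Ll)\to C(\V)$ be the outgoing extension. At distance $k$ from $v\in\Ll$, the function $E(\mu)g$ equals $u^kg(v)$ on a funnel attached to $v$, and $(qu)^kg(v)$ on a cusp attached to $v$. Then $(A/2\sqrt q-z(\mu))E(\mu)g$ equals $H(\mu)g$ on $\Ll$ and vanishes elsewhere. Block inversion gives
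\begin{equation}\label{eq:block}
R_\G(\mu)=R_D(\mu)+E(\mu)H(\mu)^{-1}E(\mu)^\tr .
\end{equation}
Here the transpose is taken with respect to $\nu$, and $R_D$ is the resolvent of $A_{\V\setminus\Ll}$, extended by zero.

The family $R_D$ has no poles in $\C^\times$. Indeed, let $x,y$ lie in the same end, at distances $j,k$ from $\Ll$. On a funnel, and on a cusp after conjugation by $\nu^{1/2}$, the entries of $-\frac\mu2R_D$ are respectively
\[
\frac{u^{d(x,y)}-u^{j+k}}{1-u^2}\qquad\text{and}\qquad\frac{\mu^{-|j-k|}-\mu^{-j-k}}{1-\mu^{-2}}.
\]
These are polynomials in $\mu^{-1}$. For an orbifold funnel one sums the first expression over a finite group.

\begin{proof}[Proof of Theorem \ref{thm:mult}]
Let $\mathcal O$ be the ring of holomorphic germs at $\mu_0$. For $g\in\mathcal O^\Ll$ put
\[
\pi(g)=\operatorname{Res}_{\mu_0}E(\mu)H(\mu)^{-1}g(\mu).
\]
The span of the images of the negative Laurent coefficients of $R_\G$ consists of the residues of $R_\G(\mu)f(\mu)$, where $f$ is a polynomial with values in $C_c(\V)$. By \eqref{eq:block}, and because $E^\tr$ is the identity on $C(\Ll)$, this span is the image of $\pi$. Clearly $\pi$ vanishes on $H\mathcal O^\Ll$.

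Let $\mu_0\ne\pm1$. Since $(A/2\sqrt q-z)EH^{-1}g=g$ is holomorphic, we have $\frac{A}{2\sqrt q}\pi(g)=\pi(zg)$. So if $\pi(g)=0$, then $\pi((z-z(\mu_0))^kg)=0$ for all $k\ge0$. Restricting to $\Ll$ gives
\[
\operatorname{Res}_{\mu_0}(z-z(\mu_0))^kH^{-1}g=0\qquad(k\ge0).
\]
As $z-z(\mu_0)$ is a local coordinate, $H^{-1}g$ is holomorphic. Hence $\ker\pi=H\mathcal O^\Ll$. By the Smith normal form,
\[
\operatorname{mult}(\mu_0)=\dim\mathcal O^\Ll/H\mathcal O^\Ll=\operatorname{ord}_{\mu_0}\det H.
\]

For $\mu_0=\pm1$ we use three facts from \cite[Theorem 1.2, Propositions 6.10 and 7.1]{APW26}. The pole of $R_\G$ has order at most two. The image of its coefficient of order $-2$ is $\ker_{\ell^2}(A\mp2\sqrt q)$. Finally, $\operatorname{mult}(\mu_0)=\dim\ker H(\mu_0)$.

Since $H^{-1}$ is a block of $R_\G$, the Smith form of $H$ has only the exponents $0,1,2$. Let $k_j$ be the number of exponents equal to $j$. Then $\operatorname{mult}(\mu_0)=k_1+k_2$ and $\operatorname{ord}_{\mu_0}\det H=k_1+2k_2$. By \eqref{eq:block}, $k_2$ is the rank of the coefficient of order $-2$ in $R_\G$. This proves the formula, and with it the bound $2|\Ll|$.

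For the example, take $n$ vertices with trivial groups, and join any two by a double edge. Attach two loops and $q-1$ funnels to each vertex. Then $Q=I$, and $A_\Ll$ has the eigenvalue $2n+2$ once and the eigenvalue $2$ with multiplicity $n-1$. So
\[
\det(I-uA_\Ll+u^2Q)=(1-u)^{2n-2}\big(1-(2n+2)u+u^2\big).
\]
The roots are algebraic integers, so none equals $\pm q^{-1/2}$. Thus the multiplicities sum to $2n$, and $\mu=q^{-1/2}$ has multiplicity $2n-2$.
\end{proof}

\section{A geometrically infinite graph with four resonances}\label{sec:example}

We build the graph level by level. At each stage, a matrix $\sigma_t$ records what the part not yet built must contribute to the resolvent. We realize its first terms by long arcs and pass the rest on to the next level.

\subsection{Generating matrices}
For a graph $X$, let $G_X(u)$ be the matrix of generating series of non-backtracking walks, and put $w=u^2$. The usual recursion for these walks gives
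\[
G_X^{-1}=\Theta_X:=I+\frac{w\deg-uA_X}{1-w};
\]
see \cite{Bas92}. Reversal of walks shows that $G_X(x,x)\equiv1\pmod 2$. The matrix $\Theta_X-I$ is a sum over edges. So if a finite graph $Z$ is glued to another graph along a set $P$ of vertices, then eliminating $Z\setminus P$ by a Schur complement amounts to subtracting
\[
\sigma_Z=I-(G_Z|_P)^{-1}
\]
from the $P\times P$ block. Here $|_P$ denotes restriction to $P\times P$.

Our graphs have levels $P_0=\{o\},P_1,P_2,\dots$, with edges only between consecutive levels. We write $V_t=P_0\cup\dots\cup P_t$. After conjugation by the diagonal matrix which is $1$ on even levels and $u$ on odd levels, our matrices are series in $w$.

Let $\rho=3/5$, and let $\W$ be the Banach algebra of real series $\sum a_jw^j$ with norm $\sum|a_j|\rho^j$. Bounds $O(\cdot)$ are entrywise in this norm, with absolute constants unless indicated. Row and column sums are sums of norms. We use freely that $f\mapsto(f(w)-f(w_0))/(w-w_0)$ is bounded on $\W$, uniformly for $|w_0|\le0.55$. All numbers $\Lambda,\Lambda'$ below exceed $1/0.55$.

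We say that a matrix $F$ has a \textit{pole of rank one} at $1/\Lambda$ if $F=F_*/(1-\Lambda w)+F_{\rm reg}$, where $F_*$ is constant of rank one and $F_{\rm reg}$ has entries in $\W$.

\begin{lemma}\label{lem:inv}
Suppose that $F$ has a pole of rank one at $1/\Lambda$, and that $\det F$ is a unit of $\W$ times $(1-\Lambda'w)/(1-\Lambda w)$. Then $F^{-1}$ has a pole of rank one at $1/\Lambda'$. The condition on $\det F$ persists under small changes of $F_{\rm reg}$ and of the rank one matrix $F_*$. Under such changes, $\Lambda'$, $(F^{-1})_*$ and $(F^{-1})_{\rm reg}$ vary continuously.
\end{lemma}

\begin{proof}
Every minor of $F$, multiplied by $1-\Lambda w$, lies in $\W$ and depends continuously on $(F_*,F_{\rm reg})$. The entries and the $2\times2$ minors of $F^{-1}$ are, up to sign, minors of $F$ divided by $\det F$. So they have at most a simple pole, located at $1/\Lambda'$, and the residue of $F^{-1}$ has rank at most one. It is nonzero, since otherwise $\Lambda'=\Lambda$ and $F$ would have no pole. The remaining claims follow from Rouch\'e's theorem applied to $(1-\Lambda w)\det F$.
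\end{proof}

\begin{lemma}\label{lem:pert}
Let $S=\alpha\alpha^\tr/(1-\Lambda w)+E$ be symmetric, with $|\Lambda-2|\le\frac1{10}$, $\alpha_x\in[\kappa/2,2\kappa]$ and $\|E_{xy}\|\le\kappa^2$. Let $L$ be symmetric, with $\ell=\kappa^2\sum_{x,y}\|L_{xy}\|$ smaller than a suitable absolute constant. Then
\[
S(I+LS)^{-1}=\frac{\alpha'\alpha'^\tr}{1-\Lambda'w}+E',
\]
where $\Lambda'=\Lambda+O(\ell)$, $\alpha'=\alpha+O(\kappa\ell)$ and $E'=E+O(\kappa^2\ell)$. Moreover, $\det(I+LS)$ is a unit times $(1-\Lambda'w)/(1-\Lambda w)$.
\end{lemma}

\begin{proof}
Put $v=(I+EL)^{-1}\alpha=\alpha+O(\kappa\ell)$ and $\beta=\alpha^\tr Lv=O(\ell)$. The formulas for a rank one perturbation give
\begin{gather*}
S(I+LS)^{-1}=E(I+LE)^{-1}+\frac{vv^\tr}{1-\Lambda w+\beta},\\
\det(I+LS)=\det(I+LE)\,\frac{1-\Lambda w+\beta}{1-\Lambda w}.
\end{gather*}
By Rouch\'e's theorem, $1-\Lambda w+\beta$ has exactly one zero $1/\Lambda'$ in $|w|\le\rho$. It is real, and $\Lambda'=\Lambda+O(\ell)$. Dividing by it gives $1-\Lambda w+\beta=(1-\Lambda'w)(1+O(\ell))$. Separating the polar part proves the lemma.
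\end{proof}

\subsection{The induction}
Let $p=\lceil(3/2)^{100}\rceil$. We choose a large integer $k$, then a large even integer $\kappa$, and then a large integer $n_0$. Put
\[
n_t=n_0+(k-1)t,\qquad h_t=\lceil n_t/100\rceil,\qquad\eta_t=p^{h_t}\rho^{n_t-h_t}=O(0.91^{n_t}).
\]

A \textit{bundle born at time $t$} consists of a complete $p$-ary tree of depth $h_t$ rooted at each vertex of $P_t$, together with disjoint arcs joining some pairs of leaves. Each arc has even length at least $2(n_t-h_t)$, and the level increases along it from both ends to the midpoint.

Let $Z$ be the part of this bundle on the levels $\ge t'$, where $t'\ge t$, and let $P$ be its set of vertices of level $t'$. We claim that
\begin{equation}\label{eq:bundle}
\text{the row sums of }G_Z|_P-I\text{ are at most }\rho .
\end{equation}
If $t'\ge t+h_t$, then $Z$ is a disjoint union of arcs of even length and isolated points, and this is clear. Otherwise a non-backtracking walk between vertices of $P$ is determined by its sequence of oriented arcs. At most $p^{jh_t}$ such walks from a given vertex use $j$ arcs. So the row sums are at most $\sum_{j\ge1}\eta_t^j\le\rho$.

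The data at time $t$ are a finite graph $X_t$ and a symmetric $P_t\times P_t$ matrix $\sigma_t$ over $\Z[[w]]$. The graph $X_t$ consists of a graph on $V_t$ and the bundles born before time $t$. These bundles are disjoint on the levels $\ge t$. Each $a\in V_{t-1}$ has a marked child $a^*$, whose only parent is $a$. Unmarked vertices are called \textit{free}. We put
\[
F_t=(\Theta_{X_t}-\sigma_t)^{-1}|_{V_t},\qquad c=\kappa^22^{-n_0},
\]
and we require the following.
\begin{enumerate}
\item[(a)] $|P_t|\le(3/2)^{n_t-n_0}$, and $\sigma_t=w^{n_t}\big(\alpha\alpha^\tr/(1-\Lambda_tw)+E\big)$, where
\[
|\alpha_a-\kappa|<\kappa/10,\qquad\|E_{ab}\|<\kappa^2/2,\qquad|\Lambda_t-2|<(1-2^{-t-1})/10.
\]
\item[(b)] $\det F_t$ is a unit times $(1-\Lambda_tw)/(1-2w)$.
\item[(c)] There is $\phi:V_t\to\Z[\frac12]$ with $\phi(o)=1$ such that $u^{|x|+|y|}F_t(x,y)$ is the sum of $c\,\phi(x)\phi(y)/(1-2w)$ and a polynomial in $w$. Its value at $w=1$ is $1$.
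\item[(d)] $F_t(x,x)\equiv1\pmod2$ for all $x\in V_t$.
\end{enumerate}
At time $0$ we take $X_0=\{o\}$ and $\sigma_0=1-1/F_0$, where
\[
F_0=1+w^{n_0}\Big(\frac{\kappa^2}{1-2w}+\kappa^2w^{n_0}\Big).
\]
Then (c) and (d) are clear, and (a) and (b) follow from Lemma \ref{lem:pert} with $L=w^{n_0}$.

\begin{proposition}\label{prop:step}
Given such data at time $t$, there are such data at time $t+1$ with $X_{t+1}\supset X_t$ and $F_{t+1}|_{V_t}=F_t$. The graph $X_{t+1}$ arises from $X_t$ by adding a bundle which contains arcs, and pendant children of the vertices of $P_t$. Each vertex of $P_t$ has at most $(3/2)^{k-1}$ children in $X_{t+1}$.
\end{proposition}

\begin{proof}
We abbreviate $n=n_t$, $h=h_t$ and $\Lambda=\Lambda_t$. Note that $\Lambda\rho>1.14$.

\emph{Step 1: the new bundle.} Let $C$ be the part of $\sigma_t$ of degrees $n,\dots,n+k-1$ in $w$. By (a), its coefficients in these degrees are positive integers of size $O_{k,\kappa}(1)$.

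They are even on the diagonal. Indeed, with $G=G_{X_t}$ we have $F_t=G+G\sigma_tG$ on $P_t$, modulo $w^{2n}$. So (d) and the symmetry of $\sigma_t$ give
\[
\sum_{b\in P_t}G(a,b)^2\sigma_t(b,b)\equiv0\pmod{(2,w^{2n})}\qquad(a\in P_t).
\]
As $G(0)=I$, each $\sigma_t(b,b)$ is even modulo $w^{2n}$.

We attach a bundle $Z$ born at time $t$. For $a\ne b$, the number of arcs of length $2(j-h)$ between the trees at $a$ and $b$ is the coefficient of $w^j$ in $C(a,b)$. For $a=b$ it is half of this coefficient. Each tree needs $O_{k,\kappa}(|P_t|)\le(3/2)^n\le p^h$ leaves, so there is enough room.

Walks which use one arc contribute exactly $C$ to $G_Z|_{P_t}$. There are $O_{k,\kappa}(p^{(j-1)h})$ walks from $a$ to $b$ which use $j\ge2$ arcs, each of length at least $2h+2j(n-h)$. Hence $G_Z|_{P_t}=I+C+O_{k,\kappa}(\rho^n\eta_t)$. The row sums of $G_Z|_{P_t}-I$ are $O(\eta_t)$, so also $\sigma_Z=C+O_{k,\kappa}(\rho^n\eta_t)$. These error terms are divisible by $w^{2n-h}$, and $2n-h\ge n+k$. Therefore
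\[
\sigma_t-\sigma_Z=w^{n+k}S,\qquad S=\frac{\Lambda^k\alpha\alpha^\tr}{1-\Lambda w}+O(\rho^{-k}\kappa^2).
\]

\emph{Step 2: the new level.} We give each $a\in P_t$ a further $m_a=\lceil\Lambda^{k/2}\alpha_a/\kappa\rceil$ pendant children. We call them \textit{plain}, and mark one of them as $a^*$. This defines $X_{t+1}$. Each $a$ also has at most $2p$ children in bundles. Since $\Lambda^{1/2}<1.45$, we have $m_a+2p\le(3/2)^{k-1}$ for large $k$. This gives the bounds on the number of children and on $|P_{t+1}|$.

Restrict $\Theta_{X_{t+1}}$ to the levels $>t$, and let $D$ be the $P_{t+1}\times P_{t+1}$ block of its inverse. On midpoints of arcs, $D$ is the scalar $(1-w)/(1+w)$. On the remaining vertices, which have one parent,
\[
D=\Big(\frac w{1-w}+\Omega^{-1}\Big)^{-1}=(1-w)\,\Omega\,\big(I+w(\Omega-I)\big)^{-1}.
\]
Here $\Omega$ is the corresponding block of the generating matrix of the subgraph on the levels $>t$. By \eqref{eq:bundle}, $D$ is invertible over $\W$ and has row sums $O(1)$.

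Put $T=DA'/(1-w)$, where $A'$ is the $P_{t+1}\times P_t$ block of the adjacency matrix. The entries of $T$ lie in $\Z[[w]]$. Its row at a plain child of $a$ is $\delta_a$. Its other rows form a matrix with row and column sums $O(1)$.

Given a symmetric $P_{t+1}\times P_{t+1}$ matrix $\widetilde S$, put
\[
\tilde\sigma=w^{n_{t+1}}\widetilde S,\qquad\sigma'=\tilde\sigma(I+D\tilde\sigma)^{-1},\qquad F'=(\Theta_{X_{t+1}}-\sigma')^{-1}|_{V_{t+1}}.
\]
Then $(D^{-1}-\sigma')^{-1}=D+D\tilde\sigma D$. Pendant vertices contribute nothing to a Schur complement. Eliminating the levels $>t$ therefore gives
\[
F'|_{V_t}=(\Theta_{X_t}-\sigma_Z-wT^\tr\tilde\sigma T)^{-1}|_{V_t}.
\]
As $n_{t+1}+1=n+k$, we have $F'|_{V_t}=F_t$ provided that
\begin{equation}\label{eq:TST}
T^\tr\widetilde ST=S .
\end{equation}

\emph{Step 3: solving \eqref{eq:TST}.} We define a $P_{t+1}\times P_t$ matrix $U$. For a bundle vertex $y$, choose a parent $a$ and put $U(y,\cdot)=\delta_a/m_a$. For a plain child $x$ of $a$, put
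\[
U(x,\cdot)=\frac1{m_a}\Big(\delta_a-\sum_{y\text{ in a bundle}}T(y,a)U(y,\cdot)\Big).
\]
Then $T^\tr U=I$, so $USU^\tr$ solves \eqref{eq:TST}. Each row of $U$ is $\delta_a/m_a$ for a parent $a$, up to an error with row sum $O(\Lambda^{-k})$. Hence
\begin{equation}\label{eq:USU}
USU^\tr=\frac{\tilde\alpha\tilde\alpha^\tr}{1-\Lambda w}+\kappa^2O\big((\Lambda\rho)^{-k}+\Lambda^{-k/2}\big),
\end{equation}
where $\tilde\alpha=\Lambda^{k/2}U|_{w=1/\Lambda}\,\alpha=\kappa(1+O(\Lambda^{-k/2}))$.

We must make this solution integral. Let $B$ be the square matrix whose columns are those of $T$, followed by the $\delta_x$ with $x\in P_{t+1}$ free. With the marked rows listed first, $B$ is block triangular with identity blocks on the diagonal. So $B^{\pm1}$ have entries in $\Z[[w]]$, and row and column sums $O_k(1)$. Equation \eqref{eq:TST} says that the $P_t\times P_t$ block of $B^\tr\widetilde SB$ is $S$, which is integral. We define $B^\tr\widetilde SB$ by rounding the Taylor coefficients of the other entries of $B^\tr USU^\tr B$ to integers, symmetrically and with error at most $2$.

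We do this one order at a time, so as to control parities. Let $x\in P_{t+1}$ be free, and add $w^j$ to the $(x,x)$ entry of $B^\tr\widetilde SB$. On the free vertices of $P_{t+1}$, this changes $F'$ by $w^{n_{t+1}+j}\delta_x\delta_x^\tr$ plus terms of higher order. Below order $n_{t+1}$, the matrix $F'$ agrees with $G_{X_{t+1}}$. We can therefore arrange that $F'(x,x)\equiv1\pmod2$ for all free $x$.

Now $\widetilde S$ is integral, solves \eqref{eq:TST}, and differs from \eqref{eq:USU} by $O_k(1)$. We apply Lemma \ref{lem:pert} with $L=w^{n_{t+1}}D$, for which $\ell=O(\kappa^2\,0.9^{n_{t+1}})$. By the order in which $k,\kappa,n_0$ were chosen, $\sigma'$ satisfies (a) at time $t+1$, with some $\Lambda'$ in place of $\Lambda_{t+1}$. Moreover,
\[
\det F'=\det F_t\cdot\det D\cdot\det(I+D\tilde\sigma),
\]
so $F'$ satisfies (b).

By \eqref{eq:bundle}, the matrix $F'^{-1}+\sigma'$ has entries in $\W$. So Lemma \ref{lem:inv} shows that $F'$ has a pole of rank one at $1/2$. Thus $\phi$ extends to a real function on $V_{t+1}$ such that
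\[
g(x,y):=u^{|x|+|y|}F'(x,y)\in\frac{c\,\phi(x)\phi(y)}{1-2w}+\W .
\]

\emph{Step 4: making the entries rational.} For $a\in V_t$ and $y\in V_{t+1}$, the matrix $F=F'$ satisfies
\begin{equation}\label{eq:row}
\big(1+(\deg a-1)w\big)F(a,y)-u\sum_{x\sim a}F(x,y)=(1-w)\delta_{ay}.
\end{equation}
This equation can be solved for $F(a^*,y)$. Let $\mathcal U$ be the set of free vertices in $V_{t+1}$. Going through the levels in order, we see that the symmetric solutions of \eqref{eq:row} are the matrices
\begin{equation}\label{eq:param}
F=J\,F|_{\mathcal U}\,J^\tr+(1-w)F_\circ,
\end{equation}
with $F|_{\mathcal U}$ an arbitrary symmetric matrix. Here $J$ and $F_\circ$ are fixed matrices over $\Z[u^{\pm1}]$, and $J$ extends a function on $\mathcal U$ to a solution of the homogeneous equations. The block $F|_{V_t}$ depends only on $F|_{\mathcal U\cap V_t}$. At $u=1$ the constant functions solve the homogeneous equations, so the entries in each row of $J$ then add up to $1$.

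We now alter $g(x,y)$ for those $x,y\in\mathcal U$ which are not both in $V_t$. Choose a large $j_0$. Then choose $\phi':\mathcal U\to\Z[\frac12]$ very close to $\phi$, and equal to $\phi$ on $V_t$. Keep the coefficients of $g(x,y)$ of order less than $j_0$. Replace the coefficient of each order $j\ge j_0$ by $2\lfloor2^{j-1}c\,\phi'(x)\phi'(y)\rfloor$.

The new series is $c\,\phi'(x)\phi'(y)/(1-2w)$ plus a polynomial. Its product with $1-2w$ is an integer polynomial, so its value at $w=1$ is an integer. For $x=y$ the series is still congruent to $w^{|x|}$ modulo $2$, so this integer is odd. We make the value equal to $1$ by adding an integer multiple of $w^{j_1}$, with $j_1$ very large. On the diagonal this multiple is even.

Let $F_{t+1}$ be the solution \eqref{eq:param} with these new free entries. It has integer coefficients, restricts to $F_t$ on $V_t$, and satisfies (c) by \eqref{eq:param}. It agrees with $F'$ to as high an order as we wish, and its polar and regular parts are as close to those of $F'$ as we wish. Put
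\[
\sigma_{t+1}=\sigma'+F'^{-1}-F_{t+1}^{-1}.
\]
By \eqref{eq:row}, the two inverses have the same rows and columns on $V_t$. So $\sigma_{t+1}$ is a symmetric $P_{t+1}\times P_{t+1}$ matrix over $\Z[[w]]$, divisible by $w^{n_{t+1}}$, and $F_{t+1}=(\Theta_{X_{t+1}}-\sigma_{t+1})^{-1}|_{V_{t+1}}$. The inequalities in (a) are strict, so (a) and (b) follow from Lemma \ref{lem:inv}.

It remains to check (d) at $a^*$ for $a\in P_t$. Put $\mathcal M=(1-w)\Theta_{X_{t+1}}$. By \eqref{eq:row}, the $(a,a)$ entry of $\mathcal M(F_{t+1}-G_{X_{t+1}})\mathcal M$ vanishes. By symmetry this gives
\[
\sum_x\mathcal M(a,x)^2\big(F_{t+1}(x,x)-1\big)\equiv0\pmod2 .
\]
All terms with $x\ne a^*$ vanish modulo $2$, and $\mathcal M(a,a^*)^2=w$. This proves (d).
\end{proof}

\subsection{The limit graph}

\begin{proof}[Proof of Theorem \ref{thm:example}]
The graph $X=\bigcup_tX_t$ has degrees at most $(3/2)^{k-1}+2$. Every arc creates a new cycle, so $X$ has infinite first Betti number. The $F_t$ fit together to a matrix $F$ of power series, and $\Theta_XF=I$ by \eqref{eq:row}. Hence $F=G_X$.

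Let $q\ge(3/2)^{k-1}+1$, and attach funnels to $X$ to obtain a $(q+1)$-regular graph $\G$. If $a,b\in X$ are the vertices nearest to $x,y\in\G$, then
\[
G_\G(x,y)=u^{d(x,a)+d(y,b)}\big(G_X(a,b)-\delta_{ab}\big)+\delta_{ab}\,u^{d(x,y)}.
\]
By (c), the entries of $G_\G$ are rational. Its only poles are simple poles at $u=\pm2^{-1/2}$, with residues of rank one. At $u=\pm1$, it takes the value $(\pm1)^{|x|+|y|}$, which also has rank one. Therefore
\[
R_\G(\mu)=-\frac2\mu\,\frac{G_\G(u)}{1-u^2}
\]
has exactly four poles in $\C^\times$, all simple and with residues of rank one. They lie at $\mu=\pm q^{-1/2}$ and $\mu=\pm(2/q)^{1/2}$.
\end{proof}

\end{document}
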